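\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\setlist[enumerate]{label=(\roman*)}
\allowdisplaybreaks

\newtheorem{Th}{Theorem}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Exa}[Th]{Example}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Id}{Id}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
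\let\phi\varphi
\let\epsilon\varepsilon

\title{Incompleteness of entanglement testers\\ and their threshold for random states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the bipartite quantum states which no pair of entanglement testers detects, and we give a negative answer to the question of Jivulescu, Lancien and Nechita whether these criteria are complete. If local filters are admitted, testers become complete exactly when one of the two parties is a qubit. For random states on $\C^d\otimes\C^d$ with an environment of dimension $s$, we prove that testers, the covariance matrix criterion and local uncertainty relations all have the threshold $s=4d^2$, with or without filters.
\end{abstract}

\section{Introduction}

Entanglement testers are contractions from the trace class into a Hilbert space. If each of two parties applies a tester to a separable state, the result is a matrix of trace norm at most one, and so a larger value certifies entanglement. Jivulescu, Lancien and Nechita introduced this family of criteria in \cite{JLN}. It contains the realignment criterion \cite{Chen_Wu,Rudolph} and the criterion based on SIC POVMs \cite{Shang}, and it detects every entangled pure state. They ask whether the family is complete, that is, whether every entangled bipartite state is detected by some pair of testers. They prove completeness for an enlarged family, in which the four indices of the state may be permuted before the testers act \cite[Th.\ 11.1]{JLN}. Since such a permutation destroys the locality of the testers, this leaves the original question open.

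In this work we show that the answer is negative in all dimensions, even if arbitrarily many copies of the state are available. If the parties may first apply local filters, the family becomes complete if and only if one of them holds a qubit. We then determine how testers perform on typical states. A random state on $\C^d\otimes\C^d$ with an environment of dimension $s\sim cd^2$ is detected if $c<4$. If $c>4$, it cannot be detected after any separable operation, although its projective norm is of order $\sqrt d$, which is the largest order possible for an undetected state.

Testers are at least as strong as two widely used criteria, the local uncertainty relations of Hofmann and Takeuchi \cite{Hofmann_Takeuchi} and the covariance matrix criterion of G\"uhne, Hyllus, Gittsovich and Eisert \cite{GHGE,GGHE}. We obtain the threshold $4d^2$ for these as well. For comparison, Aubrun and Nechita \cite{Aubrun_Nechita} found the threshold $(8/3\pi)^2d^2\approx0.72\,d^2$ for realignment, Aubrun \cite{Aubrun} found $4d^2$ for partial transposition, and Aubrun, Szarek and Ye \cite{ASY} showed that random states remain entangled up to $s$ of order $d^3$. Factorisation of positive maps through Lorentz cones, which underlies our treatment of filters, was introduced by Aubrun and M\"uller-Hermes \cite{AMH}. La Piana and M\"uller-Hermes \cite{LPMH} relate it to the Hilbert space factorisation norm and its dual for central maps. Aubrun, La Piana and M\"uller-Hermes \cite[Th.\ 1]{ALM} show in particular that not every positive map on $d\times d$ matrices factors in this way if $d\ge3$, which is a qualitative counterpart of Theorem \ref{th_completeness}(iii) below.

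The difficulty is that the conventional analysis of an entanglement criterion computes one matrix norm, whereas here the testers may depend on the state and have any output dimension. We handle all testers at once by the domination argument of Pietsch \cite{Pietsch} and Kwapie\'n \cite{Kwapien} from the theory of absolutely summing operators. It shows that a state is undetected exactly when its correlations are dominated by the variances in two ensembles of pure states. Filters are controlled by a Hilbert--Schmidt estimate for positive maps into Lorentz cones, which does not depend on the dimensions.

Section \ref{sec_prelim} collects the definitions. In Section \ref{sec_domination} we prove the domination theorem and give the first examples of undetected entangled states. Section \ref{sec_filters} treats local filters and settles the question of completeness. In Section \ref{sec_random} we apply these results to random states. Section \ref{sec_multi} extends the completeness theorem of \cite{JLN} with permuted indices from two parties to any number of parties.

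\section{Preliminaries}
\label{sec_prelim}

We write $M_m$ for the complex $m\times m$ matrices and $H_m$ for the real subspace of Hermitian matrices with the inner product $\ip ab=\tr(ab)$. The operator norm is $\norm{\cdot}$ and the Schatten norms are $\norm{\cdot}_p$. The Euclidean norm of a vector is $\abs{\cdot}$, and $S_m$ is the unit sphere of $\C^m$. For $a\in M_m$ we put $\hat a(x):=\ip{x}{ax}$.

A \emph{state} on $\C^m\otimes\C^n$ is a positive semidefinite matrix $\rho$ of trace one. Its marginals are denoted by $\rho_A$ and $\rho_B$. It is \emph{separable} if it is a convex combination of states $xx^*\otimes yy^*$, and \emph{entangled} otherwise. The \emph{projective norm} $\norm{\rho}_\pi$ is the supremum of $\abs{T(\rho)}$ over all bilinear forms $T$ on $M_m\times M_n$ with $\abs{T(X,Y)}\le\norm X_1\norm Y_1$. It equals one for separable states. For Hermitian $a$ and $b$ we write
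$$\Cov_\rho(a,b):=\tr\rho(a\otimes b)-\tr(\rho_Aa)\tr(\rho_Bb).$$
The variance of an observable in the state $\rho$ is denoted by $\Var_\rho$, and in the state $xx^*$ by $\Var_x$. An \emph{ensemble} is a Borel probability measure $\mu$ on $S_m$. Its barycentre is $\int xx^*\ud\mu(x)$, and $\Var_\mu(\hat a)$ is the classical variance of the function $\hat a$.

A \emph{tester} is a linear map $\cE\colon M_m\to\C^k$ with $\abs{\cE(X)}\le\norm X_1$. (In \cite{JLN} the norm is scaled to be exactly one, which makes no difference here.) A pair of testers \emph{detects} $\rho$ if $(\cE\otimes\cF)(\rho)$, regarded as a matrix, has trace norm larger than one. We call $\rho$ \emph{undetected} if there is no such pair.

Every linear map $M_m\to\C^k$ is of the form $\cE_a(X)=(\tr a_iX)_{i=1}^k$ for a family $a=(a_1,\dots,a_k)$ in $M_m$. Its norm satisfies
$$\norm{\cE_a}=\max_{x,x'\in S_m}\Big(\sum_i\abs{\ip{x'}{a_ix}}^2\Big)^{1/2}\ \ge\ w(a):=\max_{x\in S_m}\Big(\sum_i\abs{\hat a_i(x)}^2\Big)^{1/2}.$$
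The trace norm is dual to the operator norm, and a tester followed by a contraction is again a tester. Hence $\rho$ is undetected if and only if
\begin{equation}
\label{eq_undetected}
\Big|\sum_i\tr\rho(a_i\otimes b_i)\Big|\le\norm{\cE_a}\norm{\cE_b}
\end{equation}
for all finite families $a$ in $M_m$ and $b$ in $M_n$ of equal length.

A state satisfies the \emph{local uncertainty relations} if
\begin{equation}
\label{eq_LUR}
\sum_i\Var_\rho(a_i\otimes I+I\otimes b_i)\ge\min_{x\in S_m}\sum_i\Var_x(a_i)+\min_{y\in S_n}\sum_i\Var_y(b_i)
\end{equation}
for all finite Hermitian families. It satisfies the \emph{covariance matrix criterion} if there are ensembles $\mu$ and $\nu$ such that
\begin{equation}
\label{eq_CMC}
\Var_\rho(a\otimes I+I\otimes b)\ge\int\Var_x(a)\ud\mu(x)+\int\Var_y(b)\ud\nu(y)
\end{equation}
for all $a\in H_m$ and $b\in H_n$. Summation shows that \eqref{eq_CMC} implies \eqref{eq_LUR}. For the converse, which we do not need, see \cite{GHGE}.

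For a Hermitian matrix $G$ on $\C^m\otimes\C^n$ we define the operator $R(G)\colon H_n\to H_m$ by
$$\ip{a}{R(G)b}=\tr G(a\otimes b).$$
It has the same singular values as the realignment of $G$, and $\norm{R(G)}_2=\norm G_2$.

\section{Some results on undetected states}
\label{sec_domination}

Condition \eqref{eq_undetected} says that a bilinear form is $2$-dominated; see \cite[Ch.\ 9]{DJT}. The domination theorem for such forms provides measures on matrices of rank one. For a state, these measures must be carried by pure states.

\begin{Th}
\label{th_domination}
For a state $\rho$ on $\C^m\otimes\C^n$ the following are equivalent.
\begin{enumerate}
\item The state $\rho$ is undetected.
\item All finite families $a$ in $M_m$ and $b$ in $M_n$ satisfy $\abs{\sum_i\tr\rho(a_i\otimes b_i)}\le w(a)w(b)$.
\item There are ensembles $\mu$ and $\nu$ such that
$$\abs{\tr\rho(a\otimes b)}\le\norm{\hat a}_{L^2(\mu)}\norm{\hat b}_{L^2(\nu)}\qquad\text{for all }a\in M_m,\ b\in M_n.$$
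\item There are ensembles $\mu$ and $\nu$ with barycentres $\rho_A$ and $\rho_B$ such that
$$\Cov_\rho(a,b)^2\le\Var_\mu(\hat a)\Var_\nu(\hat b)\qquad\text{for all }a\in H_m,\ b\in H_n.$$
\end{enumerate}
\end{Th}

\begin{proof}
The Cauchy--Schwarz inequality gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) follows from \eqref{eq_undetected}.

Assume (i). For finite families $a$ and $b$ define on $S_m\times S_m\times S_n\times S_n$ the continuous function
$$f_{a,b}(x,x',y,y'):=\tfrac12\sum_i\abs{\ip{x'}{a_ix}}^2+\tfrac12\sum_i\abs{\ip{y'}{b_iy}}^2-\Re\sum_i\tr\rho(a_i\otimes b_i).$$
These functions form a convex cone, and each of them has a non-negative maximum by \eqref{eq_undetected}. Separating this cone from the open cone of strictly negative functions, we obtain a probability measure $\lambda$ with $\int f_{a,b}\ud\lambda\ge0$ for all $a$ and $b$. Apply this to the one-element families $ta$ and $\zeta b/t$, and optimise over $t>0$ and $\abs\zeta=1$. It follows that
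$$\abs{\tr\rho(a\otimes b)}^2\le\int\abs{\ip{x'}{ax}}^2\ud\lambda\int\abs{\ip{y'}{by}}^2\ud\lambda.$$
The choice $a=I$ and $b=I$ forces $\abs{\ip{x'}{x}}=\abs{\ip{y'}{y}}=1$ almost everywhere. Thus $x'$ and $y'$ agree with $x$ and $y$ up to phases, and (iii) holds with the laws of $x$ and $y$.

Assume (iii). For $a\in H_m$ and $t\in\R$, the pair $I+ta$ and $I$ yields
$$(1+t\tr\rho_Aa)^2\le\int(1+t\hat a)^2\ud\mu.$$
Comparing the terms of first order in $t$ shows that $\mu$ has barycentre $\rho_A$. In the same way $\nu$ has barycentre $\rho_B$. Applying (iii) to $a-\tr(\rho_Aa)I$ and $b-\tr(\rho_Bb)I$ gives (iv).

Assume (iv). For Hermitian $a$ and $b$ we add the product of the means to the covariance, and (iii) follows from the Cauchy--Schwarz inequality in $\R^2$. For general $a$ and $b$ we may assume that $\tr\rho(a\otimes b)\ge0$. Then, in terms of the Hermitian real and imaginary parts,
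\begin{equation}
\label{eq_real_part}
\Re\tr\rho(a\otimes b)=\tr\rho(\Re a\otimes\Re b)-\tr\rho(\Im a\otimes\Im b).
\end{equation}
Since $\abs{\hat a}^2=(\widehat{\Re a})^2+(\widehat{\Im a})^2$, another application of the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{Rem}
The real testers of \cite{JLN} are contractions on $H_m$, and they correspond to families with $w(a)\le1$. Their complexifications need not be contractions: for two Pauli matrices $a=(\sigma_1,\sigma_2)$ we have $w(a)=1$ and $\norm{\cE_a}=\sqrt2$. The equivalence of (i) and (ii) shows that real and complex testers nevertheless detect the same states.
\end{Rem}

\begin{Cor}
\label{cor_undetected}
Let $\rho$ be an undetected state on $\C^m\otimes\C^n$.
\begin{enumerate}
\item If $\rho'$ is another undetected state, then $\rho\otimes\rho'$ is undetected.
\item The state $\rho$ satisfies the covariance matrix criterion and the local uncertainty relations.
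\item We have $\norm\rho_\pi\le\sqrt{\min(m,n)}$.
\end{enumerate}
\end{Cor}

\begin{proof}
(i) By Theorem \ref{th_domination}(iii) there is a contraction $K\colon L^2(\nu)\to L^2(\mu)$ with $\tr\rho(a\otimes b)=\int\hat a\,K\hat b\ud\mu$. Let $K'$, $\mu'$ and $\nu'$ belong to $\rho'$ in the same way. Since $K\otimes K'$ is a contraction, $\rho\otimes\rho'$ satisfies Theorem \ref{th_domination}(iii) with the images of $\mu\otimes\mu'$ and $\nu\otimes\nu'$ under $(x,x')\mapsto x\otimes x'$.

(ii) The ensembles of Theorem \ref{th_domination}(iv) satisfy $\Var_{\rho_A}(a)=\Var_\mu(\hat a)+\int\Var_x(a)\ud\mu(x)$ and the analogous identity for $b$. Together with $2\Cov_\rho(a,b)\ge-\Var_\mu(\hat a)-\Var_\nu(\hat b)$ this gives \eqref{eq_CMC}.

(iii) Let $m\le n$. A bilinear form of norm at most one can be written as $T(X,Y)=\tr(X\,t(Y))$ with $\norm{t(Y)}\le\norm Y_1$. The maps $X\mapsto X$ and $Y\mapsto t(Y)/\sqrt m$ are testers with values in $(M_m,\norm\cdot_2)$. Hence $\abs{T(\rho)}\le\sqrt m$ by \eqref{eq_undetected}.
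\end{proof}

\begin{Exa}[Two qubits]
\label{ex_qubits}
In the product basis of $\C^2\otimes\C^2$ let
$$\rho=\frac18\begin{pmatrix}4&0&0&0\\0&2&1&0\\0&1&2&0\\0&0&0&0\end{pmatrix}.$$
The partial transpose has a negative principal minor, so $\rho$ is entangled. Both marginals have the Bloch vector $(0,0,\frac12)$, and the matrix $(\Cov_\rho(\sigma_i,\sigma_j))_{i,j=1}^3$ equals $\frac14\mathrm{diag}(1,1,-1)$.

Let $\mu=\nu$ give mass $\frac16$ to each of the four pure states with Bloch vectors $\frac12(\pm\sqrt3,0,1)$ and $\frac12(0,\pm\sqrt3,1)$, mass $\frac14$ to $(0,0,1)$, and mass $\frac1{12}$ to $(0,0,-1)$. The Bloch vector then has mean $(0,0,\frac12)$ and covariance matrix $\frac14I$. By Theorem \ref{th_domination}(iv), the state $\rho$ is undetected.
\end{Exa}

\begin{Exa}[Werner states]
\label{ex_Werner}
Let $F$ be the flip on $\C^d\otimes\C^d$ and
$$\rho_t:=\frac{I-tF}{d(d-t)}\qquad\text{for }t\in[0,1].$$
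This state is entangled if and only if $t>1/d$; see \cite{Werner}. We claim that it is detected if and only if $t>d/(d+2)$.

The marginals are $I/d$. Traceless Hermitian matrices $a$ and $b$ satisfy
$$\Cov_{\rho_t}(a,b)=-\frac{t\ip ab}{d(d-t)},\qquad\Var_\mu(\hat a)=\frac{\norm a_2^2}{d(d+1)},$$
where $\mu$ is the uniform measure on $S_d$. Thus Theorem \ref{th_domination}(iv) holds if $t(d+1)\le d-t$. Conversely, let $a=b$ be an orthonormal basis of the traceless Hermitian matrices. Then $w(a)^2=1-1/d$ and $\abs{\sum_i\tr\rho_t(a_i\otimes a_i)}=t(d^2-1)/(d(d-t))$, so Theorem \ref{th_domination}(ii) fails if $t(d+1)>d-t$.

The value $d/(d+2)$ is the one at which realignment begins to detect these states. Hence no other choice of testers does better.
\end{Exa}

\section{Local filters and completeness}
\label{sec_filters}

A \emph{separable operation} is a finite sum $\sum_l\Phi_l\otimes\Psi_l$ of products of completely positive maps between matrix algebras. These operations include all finite protocols of local operations and classical communication, with postselection. A \emph{local filter} is the special case $\rho\mapsto(K\otimes L)\rho(K\otimes L)^*$ with invertible $K$ and $L$. Non-zero outputs are normalised to trace one.

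\begin{Def}
A state is \emph{strongly undetected} if every state obtained from it by a separable operation is undetected.
\end{Def}

Let $\mathcal L:=\{\xi\in\R^{1+k}:\xi_0\ge(\xi_1^2+\dots+\xi_k^2)^{1/2}\}$ be the Lorentz cone. We call $\alpha=(\alpha_0,\dots,\alpha_k)$ in $H_m$ a \emph{Lorentz family} if $(\hat\alpha_j(x))_{j=0}^k\in\mathcal L$ for all $x\in\C^m$. For two Lorentz families of equal length we put
$$W(\alpha,\beta):=\sum_{j=0}^k\alpha_j\otimes\beta_j.$$
These matrices correspond to the positive maps which factor through a Lorentz cone in the sense of \cite{AMH}. The following result connects them with testers.

\begin{Lem}
\label{lem_filters}
For a state $\rho$ the following are equivalent.
\begin{enumerate}
\item The state $\rho$ is strongly undetected.
\item Every state obtained from $\rho$ by a local filter is undetected.
\item We have $\tr\rho W(\alpha,\beta)\ge0$ for all Lorentz families $\alpha$ and $\beta$.
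\item We have $\tr\rho W(\alpha,\beta)\ge0$ for all Lorentz families with $\tr\alpha_0=\tr\beta_0=\tr W(\alpha,\beta)=1$.
\end{enumerate}
\end{Lem}

\begin{proof}
The implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv) are obvious. When proving (iii) we may assume that $\alpha_0$ and $\beta_0$ are invertible and that $(\tr\alpha_j)_j$ lies in the interior of $\mathcal L$. Indeed, we can add $\epsilon I$ to $\alpha_0$ and $\beta_0$ and let $\epsilon\to0$.

Assume (ii). The families $a_i:=\alpha_0^{-1/2}\alpha_i\alpha_0^{-1/2}$ and $b_i:=\beta_0^{-1/2}\beta_i\beta_0^{-1/2}$, $i\ge1$, satisfy $w(a)\le1$ and $w(b)\le1$. With $\sigma:=(\alpha_0\otimes\beta_0)^{1/2}\rho(\alpha_0\otimes\beta_0)^{1/2}$, Theorem \ref{th_domination}(ii) gives
$$\tr\rho W(\alpha,\beta)=\tr\sigma+\sum_{i\ge1}\tr\sigma(a_i\otimes b_i)\ge0.$$

Assume (iv). There is a Lorentz boost $\Lambda$, that is, a certain symmetric invertible matrix with $\Lambda\mathcal L=\mathcal L$, which maps $(\tr\alpha_j)_j$ to a positive multiple of $(1,0,\dots,0)$. Then $\alpha':=\Lambda\alpha$ and $\beta':=\Lambda^{-1}\beta$ are Lorentz families with $W(\alpha',\beta')=W(\alpha,\beta)$. Moreover $\tr W(\alpha',\beta')=\tr\alpha_0'\tr\beta_0'$, and both factors are positive. After rescaling, (iv) applies and yields (iii).

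Assume (iii), and let $\sigma=\sum_l(\Phi_l\otimes\Psi_l)(\rho)$. Take families $a$ and $b$ with $w(a)\le1$ and $w(b)\le1$. Then
$$\alpha:=\big(I,(\Re a_i)_i,(\Im a_i)_i\big),\qquad\beta:=\big(I,(-\Re b_i)_i,(\Im b_i)_i\big)$$
are Lorentz families. So are their images under the adjoints $\Phi_l^*$ and $\Psi_l^*$, because these maps are positive and $\mathcal L$ is a convex cone. By \eqref{eq_real_part} we obtain
$$\tr\sigma-\Re\sum_i\tr\sigma(a_i\otimes b_i)=\sum_l\tr\rho W(\Phi_l^*\alpha,\Psi_l^*\beta)\ge0.$$
Since $a$ may be multiplied by a phase, the normalisation of $\sigma$ satisfies Theorem \ref{th_domination}(ii).
\end{proof}

Let $P$ be an orthogonal projection on $\C^m$ and $Q:=I-P$. The map $a\mapsto QaQ$ is an orthogonal projection on $H_m$, and we define the self-adjoint operator
$$D_P\colon H_m\to H_m,\qquad D_Pa:=QaQ+\sqrt2\,(a-QaQ).$$

\begin{Lem}
\label{lem_HS}
Let $\alpha$ be a Lorentz family with $\tr\alpha_0=1$.
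\begin{enumerate}
\item We have $\sum_j\norm{\alpha_j}_2^2\le2$.
\item For every $r\in\N$ there is a projection $P$ of rank at most $r$ with $\sum_j\norm{D_P^{-1}\alpha_j}_2^2\le1+2/r$.
\end{enumerate}
\end{Lem}

\begin{proof}
Choose an orthonormal basis $(e_k)$ in which $\alpha_0$ is diagonal, with eigenvalues $p_k\ge0$, and put $s_{kl}:=\sum_{j\ge0}\abs{\ip{e_k}{\alpha_je_l}}^2$. We show that
\begin{equation}
\label{eq_entries}
s_{kl}\le2p_kp_l\qquad\text{for all }k,l.
\end{equation}
For $k=l$ this is the Lorentz condition at $x=e_k$. For $k\ne l$ take $x=ue_k+u^{-1}e^{i\theta}e_l$ with $u>0$. The mean of $\hat\alpha_j(x)^2$ over $\theta\in[0,2\pi]$ is at least $2\abs{\ip{e_k}{\alpha_je_l}}^2$. Hence $2s_{kl}\le(u^2p_k+u^{-2}p_l)^2$, and the infimum over $u$ gives \eqref{eq_entries}. Summing over $k$ and $l$ proves (i).

For (ii) let $J:=\{k:p_k\le1/r\}$ and $q:=\sum_{k\in J}p_k$. Let $P$ be the projection onto the span of the $e_k$ with $k\notin J$; its rank is at most $r$. Take $x=\sum_{k\in J}e^{i\theta_k}e_k$ with independent uniform phases. Then $\hat\alpha_0(x)=q$, and the mean of $\hat\alpha_j(x)^2$ is at least the sum of $\abs{\ip{e_k}{\alpha_je_l}}^2$ over distinct $k,l\in J$. Thus the sum of $s_{kl}$ over these pairs is at most $q^2$. Using \eqref{eq_entries} for all other pairs, we conclude that
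$$\sum_j\norm{D_P^{-1}\alpha_j}_2^2=\sum_{(k,l)\in J^2}s_{kl}+\frac12\sum_{(k,l)\notin J^2}s_{kl}\le q^2+\frac2r+(1-q^2).\qedhere$$
\end{proof}

\begin{Th}
\label{th_ball}
Let the state $\rho$ be a positive multiple of $I+G$. Each of the following conditions implies that $\rho$ is strongly undetected.
\begin{enumerate}
\item We have $\norm{R(G)}\le1/2$.
\item There is $r\in\N$ such that $\norm{D_PR(G)D_{P'}}\le(1+2/r)^{-1}$ for all projections $P$ and $P'$ of rank at most $r$.
\end{enumerate}
\end{Th}

\begin{proof}
Let $\alpha$ and $\beta$ be as in Lemma \ref{lem_filters}(iv). Then
$$\tr(I+G)W(\alpha,\beta)=1+\sum_j\ip{\alpha_j}{R(G)\beta_j}.$$
In case (i) the sum has modulus at most one by Lemma \ref{lem_HS}(i) and the Cauchy--Schwarz inequality. In case (ii) choose $P$ for $\alpha$ and $P'$ for $\beta$ by Lemma \ref{lem_HS}(ii). The sum equals
$$\sum_j\ip{D_P^{-1}\alpha_j}{(D_PR(G)D_{P'})D_{P'}^{-1}\beta_j},$$
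and again its modulus is at most one.
\end{proof}

\begin{Exa}[Werner states]
\label{ex_Werner_filter}
The state $\rho_t$ of Example \ref{ex_Werner} is strongly undetected if and only if $t\le1/2$. Since $R(F)=\Id$, sufficiency follows from Theorem \ref{th_ball}(i). If $t>1/2$, both parties project onto the same two-dimensional subspace. They obtain the Werner state with $d=2$ and the same $t$, which is detected by Example \ref{ex_Werner}. In particular, the constant $1/2$ in Theorem \ref{th_ball}(i) is optimal. The same range of $t$ occurs for $2$-entanglement breaking maps in \cite{CMW}.
\end{Exa}

\begin{Th}[completeness]
\label{th_completeness}
Let $m,n\ge2$.
\begin{enumerate}
\item There is an entangled state $\rho$ on $\C^m\otimes\C^n$ such that $\rho^{\otimes k}$ is undetected for every $k\in\N$.
\item If $\min(m,n)=2$, then every entangled state on $\C^m\otimes\C^n$ is detected after a suitable local filter.
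\item If $\min(m,n)\ge3$, then there is an entangled state on $\C^m\otimes\C^n$ which is strongly undetected.
\end{enumerate}
\end{Th}

\begin{proof}
Local isometric embeddings preserve entanglement. They preserve Theorem \ref{th_domination}(iii), and they are separable operations. Hence (i) follows from Example \ref{ex_qubits} and Corollary \ref{cor_undetected}(i), and (iii) follows from Example \ref{ex_Werner_filter} with $d=3$ and $t=1/2$.

For (ii) let $m=2$ and let $\rho$ be entangled. By separation there is a Hermitian matrix $W$ with $\tr\rho W<0$ and $\ip{x\otimes y}{W(x\otimes y)}\ge0$ for all $x$ and $y$. Write $W=\sum_{j=0}^3\sigma_j\otimes\beta_j$, where $\sigma_0=I$. The Pauli matrices $(\sigma_j)_{j=0}^3$ form a Lorentz family, and $(\hat\sigma_j(x))_{j=1}^3$ runs through the unit sphere of $\R^3$ for $x\in S_2$. Therefore the positivity of $W$ on product vectors says that $\beta$ is a Lorentz family. Thus Lemma \ref{lem_filters}(iii) fails, and so does Lemma \ref{lem_filters}(ii).
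\end{proof}

\begin{Rem}
Parts (i) and (iii) concern copies and filters separately. We make no claim about separable operations acting jointly on many copies. Such operations render every distillable state detectable.
\end{Rem}

\section{The threshold for random states}
\label{sec_random}

We now apply the preceding results to random induced states. Let $X$ be a $d^2\times s$ matrix with independent standard complex Gaussian entries, and define on $\C^d\otimes\C^d$
$$G:=\frac1sXX^*-I,\qquad\rho:=\frac{I+G}{\tr(I+G)},\qquad R:=R(G).$$
The state $\rho$ is distributed as the marginal of a uniform pure state on $\C^d\otimes\C^d\otimes\C^s$. Throughout this section $d\to\infty$ and $s/d^2\to c\in(0,\infty)$. The constants $C$ and $c_1$ are positive, may depend on $c$, and may change from line to line.

\begin{Th}
\label{th_threshold}
Each of the following holds with probability tending to one.
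\begin{enumerate}
\item If $c<4$, then $\rho$ violates a local uncertainty relation. Hence it violates the covariance matrix criterion and is detected by a pair of testers.
\item If $c>4$, then $\rho$ is strongly undetected. Hence it satisfies the covariance matrix criterion and the local uncertainty relations after every separable operation.
\item For every $c$ we have $\norm\rho_\pi\ge c_1\sqrt d$. In particular, $\rho$ is entangled.
\end{enumerate}
\end{Th}

The proof uses the following two published results.
\begin{enumerate}
\item[(F1)] (Aubrun and Nechita \cite[Th.\ 2.1]{Aubrun_Nechita}.) If $f$ is continuous and of polynomial growth, then the singular values of $R$ satisfy
$$\frac1{d^2}\sum_if(\sigma_i(R))\to\frac1\pi\int_0^2f(t/\sqrt c)\sqrt{4-t^2}\ud t\qquad\text{in probability.}$$
In particular, $\norm G_2^2/d^2\to1/c$.
\item[(F2)] (Brailovskaya and van Handel \cite[Cor.\ 2.7 and Rem.\ 2.1]{BvH}.) Let $Z$ be a sum of independent, centred, real $N\times N$ matrices of norm at most $L$. Suppose that $\Var(\tr M^TZ)\le v^2\norm M_2^2$ for all real $M$. If $\Gamma_Z$ is the centred Gaussian matrix with the covariance of $Z$ and $\ell:=\log(2N)$, then
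$$\E\norm Z\le\E\norm{\Gamma_Z}+C\big(v\ell^{1/2}+(Lv^2N\ell^2)^{1/3}+L\ell\big)$$
with a universal constant $C$.
\end{enumerate}
We also use standard facts which can be found in \cite{Aubrun_Szarek}: Gaussian concentration, the Sudakov--Fernique inequality, the volumetric bound for nets, and the estimate $\Prob(\norm Y>\sqrt k+\sqrt l+t)\le e^{-t^2}$ for a standard complex Gaussian $k\times l$ matrix $Y$.

Let $\tilde X$ be the nearest point to $X$, for the norm $\norm\cdot_2$, in the convex set $\{Y:\norm Y\le2d+\sqrt s\}$. Define $\tilde R$ from $\tilde X$ as $R$ is defined from $X$. Then $\tilde R=R$ with probability at least $1-e^{-d^2}$, and always $\norm{\tilde R}\le\norm{\tilde R}_2\le Cd$. The map $X\mapsto\tilde X$ is $1$-Lipschitz and commutes with left multiplication by unitaries. Thus $X\mapsto\tilde R$ has Lipschitz constant at most $2(2d+\sqrt s)/s\le C/d$ for the norms $\norm\cdot_2$. If $h$ is a real function with Lipschitz constant $L$ for $\norm\cdot_2$, Gaussian concentration therefore gives
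\begin{equation}
\label{eq_concentration}
\Prob\big(\abs{h(\tilde R)-\E h(\tilde R)}>Ld^{-1/4}\big)\le2\exp(-c_1d^{3/2}).
\end{equation}
This bound allows unions over $\exp(O(d\log d))$ events.

The next lemma shows that the weight $\sqrt2$ in $D_P$ does not increase the asymptotic norm of $R$. For $P=P'=0$ it is a bound for a random quantum expander; see \cite{Lancien_Youssef} for this use of (F2).

\begin{Lem}
\label{lem_norm}
Let $r\in\N$ and $\epsilon>0$. With probability tending to one,
$$\norm{D_PRD_{P'}}\le\frac2{\sqrt c}+\epsilon\qquad\text{for all projections $P$ and $P'$ of rank at most $r$.}$$
\end{Lem}

\begin{proof}
Fix $P$ and $P'$. All error terms below are uniform in these projections.

We first consider a standard real Gaussian operator $\Gamma$ on $H_d$, following the comparison argument of Chevet and Gordon \cite{Gordon}. In this paragraph $\abs\cdot$ denotes the Euclidean norm of $H_d$. Let $g$ and $g'$ be independent standard Gaussian vectors in $H_d$, and compare the processes
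$$\xi_{u,v}:=\ip u{\Gamma v},\qquad\eta_{u,v}:=\abs v\ip gu+\abs u\ip{g'}v.$$
A direct expansion shows that $\E(\eta_{u,v}-\eta_{u',v'})^2-\E(\xi_{u,v}-\xi_{u',v'})^2$ equals
$$(\abs u\abs v-\abs{u'}\abs{v'})^2+2(\abs u\abs{u'}-\ip u{u'})(\abs v\abs{v'}-\ip v{v'})\ge0.$$
Let $u$ and $v$ range over the images of the unit ball under $D_P$ and $D_{P'}$. The Sudakov--Fernique inequality gives $\E\norm{D_P\Gamma D_{P'}}\le\E\sup\eta_{u,v}$.

Write $u=u_0+u_1$ with $u_0=(I-P)u(I-P)$, and split $g$ in the same way. Split $v$ and $g'$ by means of $P'$. Then $\abs u^2+\abs{u_0}^2\le2$ and $\abs v^2+\abs{v_0}^2\le2$, so that $\abs v\abs{u_0}+\abs u\abs{v_0}\le2$. It follows that
$$\sup\eta_{u,v}\le2\max(\abs g,\abs{g'})+2\abs{g_1}+2\abs{g_1'}.$$
Here $\E\max(\abs g,\abs{g'})=d+O(1)$, and $g_1$ and $g_1'$ lie in subspaces of dimension at most $2rd$. Consequently
\begin{equation}
\label{eq_Gaussian}
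\E\norm{D_P\Gamma D_{P'}}\le2d+O(\sqrt{rd}).
\end{equation}

We now transfer this estimate to $R$. If $x_1,\dots,x_s$ are the columns of $X$, then $R=\sum_jY_j$ with $Y_j:=R(x_jx_j^*-I)/s$. For Hermitian $M$ the variable $\ip{x_j}{Mx_j}$ has variance $\norm M_2^2$. Hence, in an orthonormal basis of $H_d$, the entries of $Y_j$ are centred and uncorrelated with variance $s^{-2}$.

Let $X_j$ be the vector $x_j$ written as a $d\times d$ matrix. Since $\ip{x_j}{(a\otimes b)x_j}=\tr(X_j^*aX_jb^T)$ and $\norm{R(I)}=d$, we have $\norm{Y_j}\le(\norm{X_j}^2+d)/s$. Let $\chi_j$ be the indicator of the event $\{\norm{X_j}\le3\sqrt d\}$, which has probability at least $1-e^{-d}$, and put
$$Z:=\sum_jD_P\big(\chi_jY_j-\E[\chi_jY_j]\big)D_{P'}.$$
The summands have norm at most $40d/s$. The covariance of $Z$ is dominated by that of $D_P\Gamma D_{P'}/\sqrt s$, since $\Var(\chi_j\tr M^TY_j)\le\E(\tr M^TY_j)^2$. Thus $\E\norm{\Gamma_Z}\le\E\norm{D_P\Gamma D_{P'}}/\sqrt s$ by Jensen's inequality. Now (F2) with $N=d^2$ and $v=2/\sqrt s$, together with \eqref{eq_Gaussian}, yields
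$$\E\norm Z\le\frac2{\sqrt c}+o(1).$$
Moreover $\norm{\E[\chi_jY_j]}=\norm{\E[(1-\chi_j)Y_j]}\le e^{-d/2}d^2/s$ by the Cauchy--Schwarz inequality. Hence $\norm{D_P\tilde RD_{P'}-Z}\le2d^2e^{-d/2}$ outside an event of probability at most $(s+1)e^{-d}$. As $\norm{\tilde R}\le Cd$, we obtain
\begin{equation}
\label{eq_mean}
\E\norm{D_P\tilde RD_{P'}}\le\frac2{\sqrt c}+o(1).
\end{equation}

Finally, the projections of rank at most $r$ have a $(2/d)$-net for the operator norm which contains $0$ and has at most $(r+1)(3d)^{2rd}$ elements. To see this, write them as $UU^*$ and take $(1/d)$-nets of isometries $U$. By \eqref{eq_concentration} and \eqref{eq_mean}, with probability tending to one we have $\norm{D_P\tilde RD_{P'}}\le2/\sqrt c+\epsilon/2$ for all pairs from this net. In particular $\norm{\tilde R}$ is bounded. Since $\norm{D_P-D_{P_1}}\le\norm{P-P_1}$ for any two projections, the estimate extends to all pairs with an additional error $O(1/d)$.
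\end{proof}

To prove that a local uncertainty relation is violated, we need to convert a pair of testers into such a relation. For a Hermitian family $a$, let $\omega(a)$ be the difference between the largest and the smallest eigenvalue of $\sum_ia_i^2$.

\begin{Lem}
\label{lem_LUR}
If a state $\rho$ on $\C^d\otimes\C^d$ satisfies the local uncertainty relations, then all finite Hermitian families $a$ and $b$ satisfy
$$2\sum_i\tr\rho(a_i\otimes b_i)\le w(a)^2+w(b)^2+\frac2d\big(\omega(a)+\omega(b)\big).$$
\end{Lem}

\begin{proof}
Let $\Delta:=\norm{\sum_ia_i^2}I-\sum_ia_i^2$. This matrix has an orthonormal eigenbasis $(e_k)$ with eigenvalues $\delta_k\in[0,\omega(a)]$. Let $(h_j)$ be the family consisting of the matrices $\sqrt{2\delta_k/d}\;e_ke_k^*$ and, for $k<l$, the matrices
$$\sqrt{\frac{\delta_k+\delta_l}{2d}}\,(e_ke_l^*+e_le_k^*),\qquad i\sqrt{\frac{\delta_k+\delta_l}{2d}}\,(e_ke_l^*-e_le_k^*).$$
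Then
$$\sum_jh_j^2=\Delta+\frac{\tr\Delta}dI,\qquad\sum_j\hat h_j(x)^2=\frac2d\ip x{\Delta x}\quad\text{for }x\in S_d.$$
Hence $\sum_ia_i^2+\sum_jh_j^2=\kappa_aI$ for a scalar $\kappa_a$, and for every $x\in S_d$
$$\sum_i\Var_x(a_i)+\sum_j\Var_x(h_j)\ge\kappa_a-w(a)^2-\frac2d\omega(a).$$
Define $(h_j')$ and $\kappa_b$ from $b$ in the same way, and apply \eqref{eq_LUR} to the pairs $(a_i,-b_i)$, $(h_j,0)$ and $(0,h_j')$. Bounding variances by second moments, we see that the left-hand side of \eqref{eq_LUR} is at most $\kappa_a+\kappa_b-2\sum_i\tr\rho(a_i\otimes b_i)$, which proves the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_threshold}]
The variable $\tr G$ is centred with variance $d^2/s$. Hence $\tr(I+G)/d^2\to1$ in probability.

(i) Choose $\delta>0$ with $1+\delta<2/\sqrt c$, and let $\phi(t):=\min\{(t-1-\delta)_+,1\}$. Let $V\subseteq H_d$ be the subspace of traceless matrices and $R_0$ the compression of $\tilde R$ to $V$. Take a singular value decomposition $R_0=\sum_i\sigma_i\ip{v_i}{\cdot}u_i$, and define
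$$a_i:=\phi(\sigma_i)^{1/2}u_i,\qquad b_i:=\phi(\sigma_i)^{1/2}v_i,\qquad T:=\phi\big((R_0R_0^T)^{1/2}\big)=\sum_i\ip{a_i}{\cdot}a_i.$$
On the event $\tilde R=R$ we have
\begin{equation}
\label{eq_value}
\sum_i\tr\rho(a_i\otimes b_i)=\frac{\sum_i\sigma_i\phi(\sigma_i)}{\tr(I+G)}\ge(1+\delta)\frac{\tr T}{\tr(I+G)}.
\end{equation}
The singular values of $R_0$ interlace those of $\tilde R$ with a shift of at most two, so $\abs{\tr T-\sum_i\phi(\sigma_i(\tilde R))}\le2$. By (F1), $\tr T/d^2$ converges in probability to
$$\theta:=\frac1\pi\int_0^2\phi(t/\sqrt c)\sqrt{4-t^2}\ud t>0.$$

For a unitary $U$ on $\C^d$, replacing $X$ by $(U\otimes I)X$ does not change the law of $X$, and it conjugates $T$ by the map $u\mapsto UuU^*$. This representation of the unitary group on $V$ is irreducible. Hence the symmetric operator $\E T$ equals $\theta_d\Id$ for a scalar $\theta_d$, and $\theta_d\to\theta$ by bounded convergence.

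The operator $T$ is a diagonal block of $\phi(\abs S)$, where $S=\left(\begin{smallmatrix}0&R_0\\R_0^T&0\end{smallmatrix}\right)$. A $1$-Lipschitz function acts on symmetric matrices as a $1$-Lipschitz map for $\norm\cdot_2$. Thus \eqref{eq_concentration} shows that every fixed symmetric operator $M$ on $V$ satisfies
\begin{equation}
\label{eq_T}
\abs{\tr(TM)-\theta_d\tr M}\le\sqrt2\,d^{-1/4}\norm M_2
\end{equation}
with probability at least $1-2\exp(-c_1d^{3/2})$. Let $\mathcal N$ be a $(1/d)$-net of $S_d$ with at most $(3d)^{2d}$ elements. We apply \eqref{eq_T} to two operators for each $x\in\mathcal N$.

The first is $M=\ip{z_x}{\cdot}z_x$ with $z_x:=xx^*-I/d$. Here $\tr M=\norm M_2=1-1/d$, and $\tr(TM)=\ip{z_x}{Tz_x}=\sum_i\hat a_i(x)^2$. As $\norm T\le1$, this expression is a $4$-Lipschitz function of $x\in S_d$. Therefore $w(a)^2\le\theta+o(1)$ with probability tending to one.

The second is the operator $M$ of the quadratic form $u\mapsto\abs{ux}^2$ on $V$. It satisfies $0\le M\le\Id$ and $\tr M=d-1/d$, so that $\norm M_2\le\sqrt d$. Moreover $\tr(TM)=\ip x{\sum_ia_i^2x}$. The norm of a Hermitian matrix is at most twice the maximum modulus of its quadratic form on $\mathcal N$ if $d\ge4$. Therefore $\norm{\sum_ia_i^2-\theta_d(d-1/d)I}\le3d^{1/4}$, and so $\omega(a)\le6d^{1/4}$, with probability tending to one.

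By symmetry the same bounds hold for $b$. In the inequality of Lemma \ref{lem_LUR}, the right-hand side is thus at most $2\theta+o(1)$, whereas the left-hand side is at least $2(1+\delta)\theta-o(1)$ by \eqref{eq_value}. Hence a local uncertainty relation is violated. The remaining assertions follow from Corollary \ref{cor_undetected}(ii).

(ii) Choose $r\in\N$ and $\epsilon>0$ with $(1+2/r)(2/\sqrt c+\epsilon)\le1$. Then apply Lemma \ref{lem_norm}, Theorem \ref{th_ball}(ii) and Corollary \ref{cor_undetected}(ii).

(iii) The bilinear form $(Y,Y')\mapsto\tr G(Y\otimes Y')$ has norm
$$\gamma:=\max\big\{\abs{\ip{x'\otimes y'}{G(x\otimes y)}}:x,x',y,y'\in S_d\big\}.$$
For fixed vectors, the inner product is a mean of $s$ independent centred variables with uniformly bounded subexponential norms. By Bernstein's inequality its modulus exceeds $t\in(0,1]$ with probability at most $4e^{-c_1st^2}$. Restricting the four vectors to a $(1/8)$-net with at most $17^{2d}$ elements reduces $\gamma$ by at most a factor of two. A union bound therefore gives $\gamma\le C/\sqrt d$ with probability tending to one. On the other hand, (F1) implies
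$$\tr G\rho=\frac{\tr G+\norm G_2^2}{\tr(I+G)}\to\frac1c\qquad\text{in probability.}$$
Since $\norm\rho_\pi\ge\tr(G\rho)/\gamma$, the proof is complete.
\end{proof}

\begin{Rem}
By Corollary \ref{cor_undetected}(iii) and Theorem \ref{th_threshold}, the largest projective norm of an undetected state on $\C^d\otimes\C^d$ is of exact order $\sqrt d$. The same is true for strongly undetected states. For $c>4$ the state $\rho$ also has a positive partial transpose with probability tending to one; see \cite{Aubrun}. Thus testers remain incomplete when they are combined with both separable operations and partial transposition.
\end{Rem}

\section{Permuted indices and multipartite states}
\label{sec_multi}

Without a permutation of indices, testers are incomplete for any number of parties: it suffices to tensor the state of Example \ref{ex_qubits} with pure states of the additional parties. With a permutation, they are complete for two parties by \cite[Th.\ 11.1]{JLN}. We show that for three or more parties one permutation and one tester suffice.

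For $q$ parties with dimensions $d_1,\dots,d_q$, define the \emph{cyclic realignment} as the linear bijection
$$\mathcal C\big(x_1y_1^*\otimes x_2y_2^*\otimes\dots\otimes x_qy_q^*\big):=x_1y_2^*\otimes x_2y_3^*\otimes\dots\otimes x_qy_1^*.$$
We equip each of the $q$ matrix spaces on the right with the Hilbert--Schmidt norm, which amounts to applying the realignment tester. Let $\norm\cdot_{2,\pi}$ be the projective norm on their tensor product.

\begin{Th}
If $q\ge3$, then a state $\rho$ on $\C^{d_1}\otimes\dots\otimes\C^{d_q}$ is a convex combination of pure product states if and only if $\norm{\mathcal C(\rho)}_{2,\pi}\le1$.
\end{Th}

\begin{proof}
A pure product state is mapped to an elementary tensor of norm one, which proves necessity. Conversely, if $\norm{\mathcal C(\rho)}_{2,\pi}\le1$, then by compactness
$$\mathcal C(\rho)=\sum_k\lambda_kZ_1^k\otimes\dots\otimes Z_q^k\qquad\text{with }\lambda_k>0,\quad\sum_k\lambda_k\le1,\quad\norm{Z_j^k}_2=1.$$
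The definition of $\mathcal C$ and H\"older's inequality give
$$1=\tr\rho=\sum_k\lambda_k\tr(Z_1^k\cdots Z_q^k),\qquad\abs{\tr(Z_1^k\cdots Z_q^k)}\le\prod_j\norm{Z_j^k}_q\le1.$$
Hence every trace equals one and $\norm{Z_j^k}_q=\norm{Z_j^k}_2$. Since $q>2$, all $Z_j^k$ have rank one. The $k$-th elementary tensor is thus $\mathcal C(\bigotimes_jx_jy_j^*)$ for unit vectors with $\prod_j\ip{y_j}{x_j}=1$. This forces $\bigotimes_jx_jy_j^*=\bigotimes_jx_jx_j^*$, and the injectivity of $\mathcal C$ completes the proof.
\end{proof}

\end{document}
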